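\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notation}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\bU}{\bar U}
\newcommand{\tU}{\tilde U}

\title{Nonlocalized stability and instability of relaxation shock profiles in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether spectral stability of a relaxation shock profile implies nonlinear stability under perturbations that are small in $C^1_b$ but not localized in any way. For hyperbolic systems of any size with one conservation law, it does. The result holds for noncharacteristic Lax profiles of arbitrary amplitude, with or without subshock, and requires no symmetry, entropy, genuine nonlinearity or comparison principle. Moreover, the solution converges to the orbit of the profile if and only if the conserved component of the perturbation has uniform mean zero. All nondegenerate hydraulic shocks of the Saint-Venant equations with Froude number below two are covered. With two or more conservation laws the implication is false: we exhibit spectrally stable Lax profiles for which arbitrarily small smooth perturbations become arbitrarily large.
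\end{abstract}

\section{Introduction}

Let $F$ and $q$ be smooth maps from a domain $\mathcal U\subset\RR^N$ to $\RR^N$, and write $A=dF$, $Q=dq$. This paper concerns the system
\begin{equation}\label{sys}
U_t+F(U)_x=q(U),\qquad t\ge0,\ x\in\RR .
\end{equation}
We assume constant hyperbolicity: there are smooth matrices $L(U)$ and $R(U)=L(U)^{-1}$ with
\[
LAR=\Lambda=\operatorname{diag}(\lambda_1I_{m_1},\dots,\lambda_JI_{m_J}),\qquad \lambda_1<\dots<\lambda_J .
\]
We also assume that \eqref{sys} is a relaxation system with $n$ \emph{conservation laws}, meaning that the first $n$ components of $q$ vanish identically.

\begin{nota}
We write $\dot\RR=\RR\setminus\{0\}$, $[h]=h(0^+)-h(0^-)$ and $\|h\|_{C^1_b}=\sup_{\dot\RR}(|h|+|h_x|)$. The class $C_b^\infty$ consists of smooth functions with all derivatives bounded. The first component of $U$ is $u=\ell U$. The \emph{uniform mean} of a bounded function $U$ is
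\[
\mm(U)=\lim_{\cL\to\infty}\ \sup_{x\in\RR}\Big|\frac1\cL\int_x^{x+\cL}\ell U\,dy\Big| .
\]
The limit exists by subadditivity.
\end{nota}

\begin{defi}
A \emph{profile} is a stationary weak solution $\bU$ of \eqref{sys} that is smooth on $\dot\RR$ up to $x=0^\pm$ and tends to equilibria $U^\pm$ as $x\to\pm\infty$, exponentially and with all derivatives. Either $\bU$ is smooth on $\RR$, or $[\bU]\neq0$ and $[F(\bU)]=0$. In the second case the jump is called a \emph{subshock}.
\end{defi}

A nearby solution $\tU$ is compared with $\bU$ through
\begin{equation}\label{pert}
U(t,x)=\tU(t,x+\eta(t))-\bU(x).
\end{equation}
If there is a subshock, $\eta(t)$ is its position. Otherwise $\eta$ is ours to choose.

For perturbations in $L^1\cap H^2$, Mascia and Zumbrun \cite{MZ02,MZ05} showed that spectral stability of smooth profiles implies nonlinear stability. Yang and Zumbrun \cite{YZ20} did the same for hydraulic shocks with a subshock, and the spectral hypothesis was verified for these in \cite{SYZ}. Exponentially localized perturbations are treated in \cite{FRYZ}. Perturbations that do not decay have been handled in the presence of additional structure, such as spatial periodicity \cite{XYY,HY}, a spectral gap \cite{FR}, a comparison principle \cite{N96}, or a particular $2\times2$ model \cite{LL09}.

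B\"arlin \cite{B26} recently proved damping estimates in $C^K_b$. He proposed them as the first step towards a general stability theory of profiles under nonlocalized perturbations, in the spirit of \cite{AdR} for wave trains. We use the case $K=1$ of \cite[Theorems 1 and 2]{B26}. It applies to noncharacteristic profiles whose end states are stable at high frequencies and whose subshock, if any, satisfies the Lopatinski condition (see Section \ref{sec:prop}). It provides $C,\gamma,\delta>0$ such that
\begin{equation}\label{damp}
\|U(t)\|_{C^1_b}\le Ce^{-\gamma t}\|U(0)\|_{C^1_b}+C\int_0^te^{-\gamma(t-s)}\big(\|U(s)\|_\infty+|\dot\eta(s)|\big)\,ds
\end{equation}
for solutions that are smooth away from the subshock, as long as $\|U\|_{C^1_b}+|\dot\eta|\le\delta$. What remains is to bound $\|U\|_\infty+|\dot\eta|$. The obstacle is that nothing decays. In a Duhamel iteration for data of size $\varepsilon$, the quadratic part of the flux contributes $\varepsilon^2\sqrt t$, and the argument stops at times of order $\varepsilon^{-2}$.

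We show that the answer depends on the number of conservation laws. For $n=1$, every noncharacteristic, spectrally stable Lax profile satisfies
\[
\sup_{t\ge0}\|U(t)\|_{C^1_b}\le C\|U(0)\|_{C^1_b},\qquad
\mm(U(0))\le\limsup_{t\to\infty}\|U(t)\|_{C^1_b}\le C\,\mm(U(0))
\]
for all small data (Theorem \ref{thm:stab}). The second estimate identifies the basin of attraction of the profile within a $C^1_b$-ball. For every $n\ge2$ there are profiles that satisfy the usual structural and spectral conditions and are nevertheless unstable (Theorem \ref{thm:inst} and Remark \ref{rem:n}). The cause is a succession of weak shocks, each of which heats the same spot. It differs from the resonant amplification of variation found in \cite{JMR} for $3\times3$ conservation laws.

The stability proof has two parts. The first concerns the end states. Over a long time $T$, the linearized flow acts like convolution with a probability density, up to an error that is exponentially small in $T$. This falls short of a maximum principle, since the errors recur forever. We therefore consider the amount by which the mass of an interval lies below a prescribed level, and we propagate a concave bound for the increments of this deficit in terms of the deficit itself. Where the deficit is small, the solution is nearly constant, and the errors are of higher order than the gain in Jensen's inequality. The idea of propagating a concave two-point bound is taken from \cite{KNV}. The probability density comes from the saddle-point method, as in local large deviation theorems.

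In the second part we subtract two solutions that describe the far fields. The remainder is exponentially localized. We control it with Sattinger's weights \cite{Sa76}, a version of the diagonalization in \cite{B26} that loses no derivative, and a quasi-compactness argument of the type used in \cite{He93}.

\subsection{Outline of the paper}

Section \ref{sec:prop} lists the hypotheses. Section \ref{sec:zero} proves a damping estimate of order zero, and Section \ref{sec:far} treats the end states. The stability theorem and its application to hydraulic shocks are in Section \ref{sec:stab}. The counterexample is in Section \ref{sec:inst}, which can be read independently of Sections \ref{sec:zero}--\ref{sec:stab}.

\section{Properties of the profiles}\label{sec:prop}

\begin{defi}
An equilibrium $U^*$ is \emph{dissipative} if $Q(U^*)$ has $N-n$ eigenvalues with negative real part and, for some $c>0$,
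\[
\RE\sigma\big(Q(U^*)-i\xi A(U^*)\big)\le-\frac{c\,\xi^2}{1+\xi^2},\qquad\xi\in\RR .
\]
\end{defi}

This is the strict dissipativity of \cite{SK85}. It contains stability at high frequencies. By \cite[Lemma 1]{B26}, the latter is equivalent to the diagonal $m_j\times m_j$ blocks $E_j$ of $(LQR)(U^*)$ having their spectra in $\{\RE\lambda<0\}$.

If $n=1$, the equilibria near a dissipative $U^*$ form a smooth curve $U_e$ with $\ell U_e=\ell U^*+e$. Its tangent $r=\partial_eU_e$ satisfies $Q(U_e)r=0$ and $\ell r=1$. The \emph{equilibrium speed} is $a=\ell A(U_e)r$.

\begin{defi}
A profile is \emph{noncharacteristic} if $|\lambda_j(\bU(x))|\ge c>0$ for all $j$ and $x$. A subshock satisfies the \emph{Lopatinski condition} if
\[
\textnormal{(L)}\qquad \operatorname{span}\{[\bU]\}\oplus\mathbb S^-\oplus\mathbb U^+=\RR^N,
\]
where $\mathbb S^-$ is the stable subspace of $A(\bU(0^-))$ and $\mathbb U^+$ is the unstable subspace of $A(\bU(0^+))$. For $n=1$, a profile with dissipative end states is of \emph{Lax type} if $u^-\neq u^+$ and the equilibrium speeds at $U^\pm$ satisfy $a^->0>a^+$.
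\end{defi}

Put $\bar A=A(\bU)$ and $\bar Q=Q(\bU)$.

\begin{defi}\label{def:D}
A profile is \emph{spectrally stable} if, for $\RE\lambda\ge0$, the problem
\begin{equation}\label{eig}
\lambda V+(\bar AV)'=\bar QV\ \text{ on }\dot\RR,\qquad[\bar AV]=\psi\,[\lambda\bU-q(\bU)]
\end{equation}
has no nontrivial solution $(V,\psi)$ with exponentially decaying $V$, apart from the multiples of $(-\bU',1)$ at $\lambda=0$. For a smooth profile the jump condition reads $[V]=0$, and the scalar $\psi$ is omitted.
\end{defi}

This property follows from the Evans and Evans--Lopatinski conditions of \cite{MZ02,YZ20}. We close the section with a standard description of the symbol.

\begin{lem}\label{lem:symbol}
Let $n=1$, let $U^*$ be dissipative, and put $M(z)=Q(U_e)-zA(U_e)$. Let $\lambda_*(z)$ be the eigenvalue of $M(z)$ with $\lambda_*(0)=0$, and let $\Pi(z)$ be its projection. Then $\lambda_*'(0)=-a$ and $\Pi(0)=r\ell$. There are $\xi_0,\mu_0,c,C>0$ such that, for small $e$, real $|\mu|\le\mu_0$ and $t\ge0$,
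\begin{gather}
\big|e^{tM(\mu+i\xi)}-\mathbf 1_{|\xi|\le\xi_0}\,e^{t\lambda_*(\mu+i\xi)}\Pi(\mu+i\xi)\big|\le Ce^{-ct},\qquad\xi\in\RR,\label{sym1}\\
\lambda_*''(\mu)\ge c,\qquad\RE\lambda_*(\mu+i\xi)\le\lambda_*(\mu)-c\xi^2,\qquad|\xi|\le\xi_0 .\label{sym2}
\end{gather}
\end{lem}

\begin{proof}
The eigenvalue $\lambda_*$ is simple, analytic near $0$, and real for real $z$. Dissipativity gives $\lambda_*''(0)>0$. This proves \eqref{sym2}, and \eqref{sym1} for $|\xi|\le\xi_0$. On compact sets of the remaining frequencies, \eqref{sym1} follows from dissipativity by continuity. For large $\xi$, split $LQR=E+G$ into its block-diagonal and off-diagonal parts and solve $\Lambda\Theta-\Theta\Lambda=G$. Conjugation by $I+\Theta/(i\xi)$ turns $LMR$ into $-i\xi\Lambda+E+\cO(|\xi|^{-1}+|\mu|)$. Since $E$ is stable and commutes with $\Lambda$, \eqref{sym1} follows.
\end{proof}

\section{A damping estimate of order zero}\label{sec:zero}

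Let $\bU$ be a noncharacteristic profile with dissipative end states. It may be constant. Put $\bar B=\bar Q-\bar A'$. We call a matrix function $\cA$ \emph{$\delta$-close} if
\[
\cA=A\big(\bU(x)+U(t,x)\big)-\dot\eta(t)I,\qquad|U|+|U_t|+|U_x|+|\dot\eta|\le\delta .
\]
For a positive weight $w(x)$ we use a strong and a weak norm,
\[
\|W\|_w=\sup_{\dot\RR}w|W|,\qquad|W|_w=\sup_I\ \Big(\sup_Iw\Big)\Big|\int_IW\,dx\Big|,
\]
where $I$ ranges over the intervals in $\dot\RR$ of length at most one. Integration by parts gives $|gW|_w\le C\|g\|_{C^1_b}|W|_w$. The traces $W(t,0^\pm)$ are split along the eigenspaces of $\bar A(0^\pm)$ into an incoming part $W^{in}$, whose characteristics run into $x=0$, and an outgoing part $W^{out}$.

\begin{lem}\label{lem:zero}
For every $C_*$ there are $C,\gamma,\delta,\theta_0>0$ with the following property. Let $\cA$ be $\delta$-close, and let $w$ be continuous on $\RR$ and smooth on $\dot\RR$, with $|w'|\le\theta_0w$. Let $W$ be a $C^1$ solution, with $\|W\|_w$ bounded, of
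\[
W_t+\cA W_x=\bar BW+f\ \text{ on }[0,T]\times\dot\RR,\qquad|W^{out}|\le C_*|W^{in}|+h(t)/w(0),
\]
where $h\ge0$. Then
\[
\|W(t)\|_w\le Ce^{-\gamma t}\|W(0)\|_w+C\sup_{s\le t}e^{-\gamma(t-s)}\big(|W(s)|_w+\|f(s)\|_w+h(s)\big).
\]
\end{lem}

If $\bU$ and $W$ are continuous at $x=0$, the boundary inequality holds with $h=0$. Terms $\epsilon\|W\|_w$ with small $\epsilon$ in the bound for $f$ or $h$ can be absorbed on the left.

\begin{proof}
Passing to $wW$ adds a term $\cO(\theta_0)wW$ to the forcing, so we may assume $w=1$. Put $\cR(t)=|W|_1+\delta\|W\|_\infty+\|f\|_\infty+h$. The function $\Phi=L(\bU+U)W$ solves
\[
\Phi_t+D\Phi_x=\big(E(x)+G(x)\big)\Phi+\cO(\delta\|W\|_\infty+\|f\|_\infty),\qquad D=\Lambda(\bU+U)-\dot\eta I .
\]
Here $E$ and $G$ depend only on $\bU$, the matrix $G$ is off-diagonal, and $E$ is block-diagonal. The blocks of $E$ converge exponentially to the stable matrices $E_j(U^\pm)$.

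The variable transform in \cite{B26} pairs the first derivative with the function. We pair the function with a local antiderivative instead. For $\pm x>0$ put
\[
Y(t,x)=\int_0^1(1-y)\,\Phi(t,x\pm y)\,dy .
\]
The equation for $\Phi$ and integration by parts give
\[
Y=\cO(\cR),\qquad Y_x=\mp\Phi+\cO(\cR),\qquad Y_t=\pm D\Phi+\cO(\cR).
\]
Let $\Theta(x)$ solve $\Lambda(\bU)\Theta-\Theta\Lambda(\bU)=G$. Then $\tilde\Phi=\Phi\pm\Theta Y$ satisfies
\[
\tilde\Phi_t+D\tilde\Phi_x=E\tilde\Phi+\cO(\cR),\qquad|\tilde\Phi^{out}|\le C|\tilde\Phi^{in}|+C\cR .
\]
Along a characteristic $X(t)$ in $\pm x>0$ we have $|\dot X|\ge c$. Hence $\int|E_j(X(t))-E_j(U^\pm)|\,dt\le C$, and the flow of $\dot\Psi=E_j(X)\Psi$ is bounded by $Ce^{-2\gamma(t-s)}$ for some $\gamma>0$, as in \cite[Lemma 2]{B26}.

Incoming characteristics can be followed back to $t=0$. Outgoing ones can be followed back either to $t=0$ or to $x=0$, where the boundary inequality applies. Thus
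\[
\|W(t)\|_\infty\le Ce^{-\gamma t}\|W(0)\|_\infty+C\sup_{s\le t}e^{-\gamma(t-s)}\cR(s).
\]
Multiply by $e^{\gamma t}$, take the supremum in time, and absorb the term containing $\delta$.
\end{proof}

\section{Nonlocalized perturbations of the end states}\label{sec:far}

In this section $n=1$, and $U^*$ is a dissipative equilibrium with $A(U^*)$ invertible. We normalize $\ell U^*=0$. In Lemmas \ref{lem:mv}--\ref{lem:mass}, $U$ is a solution of \eqref{sys} on $[0,t^*)\times\RR$, of class $C_b^\infty$ on compact time intervals, with
\begin{equation}\label{apriori}
\|U(t)-U^*\|_{C^1_b}\le k
\end{equation}
for a small $k$. For a level $e$ with $|e|\le k$, put $W=U-U_e$ and define a potential $V$ by
\[
V_x=u-e,\qquad V_t=-\ell\big(F(U)-F(U_e)\big).
\]
Constants do not depend on $k$, $e$ or $t^*$. We write $H=[0,1]\times[-1,1]$ and $u_\cL(t,x)=\cL^{-1}\int_x^{x+\cL}u(t,y)\,dy$.

\subsection{An approximate mean value property}

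\begin{lem}\label{lem:mv}
There are $T_0,\sv\ge1$ and $c,C>0$, and for each $e$ there are probability densities $K_T$, $T\ge T_0$, supported in $[-\sv T,\sv T]$, such that
\begin{equation}\label{ratio}
K_{T-h_0}(y-h_1)\le CK_T(y)+Ce^{-2cT},\qquad h\in H,\ T\ge T_0+1,
\end{equation}
and the following holds. Let $t\ge2T$, and let $\rho$ be the supremum of $|W|+|W_x|$ on $[t-2T,t]\times[x-3\sv T,x+3\sv T]$. Then
\begin{equation}\label{mv}
\Big|V(t,x)-\int K_T(y)V(t-T,x-y)\,dy\Big|\le C\big(e^{-cT}\rho+T^3\rho^2\big),
\end{equation}
and, for $1\le\cL\le T$,
\begin{equation}\label{flat}
\|W(t)\|_{L^2(x,x+1)}\le C|u_\cL(t,x)-e|+C\big(\cL T^{-1/4}\rho+T^{3/2}\rho^2\big).
\end{equation}
\end{lem}

\begin{proof}
The constant $c$ may decrease from line to line.

\textbf{The kernel:} For real $|\mu|\le\mu_0$ consider the real-valued function
\[
\cK_{T,\mu}(y)=\frac1{2\pi}\int_{-\xi_0}^{\xi_0}e^{(\mu+i\xi)y+T\lambda_*(\mu+i\xi)}\,d\xi .
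\]
Let $\mu(y)$ minimize the convex function $\mu\mapsto\mu y+T\lambda_*(\mu)$ on $[-\mu_0,\mu_0]$, and let $S(T,y)$ be the minimum. Then $S$ is Lipschitz in $(T,y)$. The minimized function is nonpositive between $0$ and $\mu(y)$. Cauchy's theorem and \eqref{sym2} therefore give $\cK_{T,0}(y)=\cK_{T,\mu(y)}(y)+\cO(e^{-cT})$, uniformly in $y$.

Put $\mathcal J=-\lambda_*'([-\mu_0,\mu_0])$. If $y/T\in\mathcal J$, then $\mu(y)$ is a critical point, and Laplace's method yields
\[
\cK_{T,\mu(y)}(y)=\big(2\pi T\lambda_*''(\mu(y))\big)^{-1/2}e^{S(T,y)}\big(1+\cO(T^{-1/2})\big)>0 .
\]
If $y/T\notin\mathcal J$, then $S(T,y)\le-cT$, and $\cK_{T,\mu(y)}(y)=\cO(e^{-cT})$. Define $K_T(y)=\cK_{T,\mu(y)}(y)$ in the first case and $K_T(y)=0$ in the second. Then $\|K_T-\cK_{T,0}\|_\infty\le Ce^{-cT}$, and \eqref{ratio} follows from the Lipschitz bound on $S$. We normalize $K_T$ below. Choose $\sv$ so that $[-\sv,\sv]$ contains $\mathcal J$ and the spectrum of $A(U_e)$.

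\textbf{The linear evolution:} Let $W^0$ solve $W^0_t+A(U_e)W^0_x=Q(U_e)W^0$, with data at time $t-2T$ equal to $W$ on $[x-3\sv T,x+3\sv T]$ and zero elsewhere. These data have $L^2$-norm at most $C\sqrt T\rho$. By \eqref{sym1} and Plancherel's theorem,
\[
\|W^0(t)-\cK_{T,0}*W^0(t-T)\|_{L^2}\le Ce^{-cT}\rho .
\]
Both $W^0$ and $K_T$ are supported in intervals of length $\cO(T)$. Consequently
\begin{equation}\label{L1}
\|W^0(t)-K_T*W^0(t-T)\|_{L^1}\le Ce^{-cT}\rho .
\end{equation}
This argument applies to any data bounded by $\rho$ with the same support. Take data with $\int\ell W^0=\rho$ and use that this integral is conserved. Then \eqref{L1} shows that $\int K_T=1+\cO(e^{-cT})$. We divide $K_T$ by its integral, which preserves all estimates.

Let $V^0$ be the potential with $V^0_x=\ell W^0$ and $V^0_t=-\ell A(U_e)W^0$ that agrees with $V$ at $(t-2T,x)$. It is constant far to the left. Integrating \eqref{L1} from $-\infty$ gives $|V^0(t)-K_T*V^0(t-T)|\le Ce^{-cT}\rho$.

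\textbf{The nonlinear terms:} The function $W$ solves the same linear system with a source of size $\cO(\rho^2)$. The linear flow is bounded in $L^2$ and propagates with speed at most $\sv$. So on $I=[x-\sv T,x+\sv T]$,
\[
\|W(s)-W^0(s)\|_{L^2(I)}\le CT^{3/2}\rho^2,\qquad t-2T\le s\le t .
\]
We have $(V-V^0)_t=-\ell A(U_e)(W-W^0)+\cO(\rho^2)$. Hence the mean of $V-V^0$ over $[x,x+1]$ is $\cO(T^{5/2}\rho^2)$. The oscillation of $V-V^0$ over $I$ is $\cO(T^2\rho^2)$. This proves \eqref{mv}.

Finally, let $W^1$ be the part of $W^0(t)$ that comes from the term $\mathbf 1_{|\xi|\le\xi_0}e^{2T\lambda_*}\Pi$ in \eqref{sym1}. Then $\|W(t)-W^1\|_{L^2(I)}\le C(e^{-cT}\rho+T^{3/2}\rho^2)$. Since $(I_N-r\ell)\Pi(i\xi)=\cO(\xi)$, the Cauchy--Schwarz inequality in $\xi$ gives
\[
|(I_N-r\ell)W^1|+|W^1_x|\le C\big\|\xi e^{-cT\xi^2}\big\|_{L^2}\sqrt T\rho\le CT^{-1/4}\rho .
\]
So on $[x,x+\cL]$, the function $W^1$ differs from $r$ times the mean of $\ell W^1$ by $\cO(\cL T^{-1/4}\rho)$. This proves \eqref{flat}.
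\end{proof}

It follows that averages of the conserved component control the whole solution.

\begin{lem}\label{lem:obs}
There is $C_2$, and for every $\cL\ge1$ there are $\theta_\cL,k_\cL,C_\cL>0$, such that for $k\le k_\cL$,
\begin{align*}
(|W|+|W_x|)(t,x)\le{}&C_\cL e^{-\theta_\cL t}\|W(0)\|_{C^1_b}\\
&+C_2\sup_{s\le t,\ y\in\RR}e^{-\theta_\cL(t-s+|x-y|)}|u_\cL(s,y)-e| .
\end{align*}
\end{lem}

\begin{proof}
Fix $(t,x)$ and a small $\theta>0$, and put $w(y)=1/\cosh\theta(y-x)$. Both $W$ and $W_x$ solve the equation of Lemma \ref{lem:zero} with $\bU\equiv U^*$ and $\cA=A(U)$. The forcing is $\cO(k)$ times the unknown, and $|W_x|_w\le C\|W\|_w$. Therefore
\[
\mathcal N:=\sup_{s\le t}e^{-\theta(t-s)}\big(\|W(s)\|_w+\|W_x(s)\|_w\big)
\]
satisfies
\[
\mathcal N\le Ce^{-\theta t}\|W(0)\|_{C^1_b}+C\sup_{s\le t,\ y}e^{-\theta(t-s)}w(y)\|W(s)\|_{L^2(y,y+1)},
\]
with $C$ independent of $\theta$. For $s\le2T$, integration along characteristics gives $\|W(s)\|_\infty\le C(T)\|W(0)\|_\infty$. For $s\ge2T$ we use \eqref{flat}, whose error term contributes at most $Ce^{C\theta T}(\cL T^{-1/4}+T^{3/2}k)\mathcal N$. This is absorbed if we choose first $T$ large, then $\theta\le1/T$, and then $k$ small.
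\end{proof}

\subsection{Control of the mass}

The next lemma replaces the comparison principle.

\begin{lem}\label{lem:mass}
There is $C_1$ such that the following holds for small $k$. Suppose that $\int_x^y(u(0,z)-e)\,dz\le B_0$ for all $x\le y$. Then:
\begin{itemize}
\item[(i)] $\int_x^y(u(t,z)-e)\,dz\le B_0+C_1k$ for all $x\le y$ and $t<t^*$.
\item[(ii)] If $t^*=\infty$ and $e<e'\le k$, there is $t'$ such that $\int_x^y(u(t,z)-e')\,dz\le C_1k$ for all $x\le y$ and $t\ge t'$.
\end{itemize}
The same statements hold for $-u$.
\end{lem}

\begin{proof}
The argument is unaffected by changing the sign of $V$, so we consider $u$ only. Put
\[
\omega(t,x)=\sup\{|V(t-h_0,x-h_1)-V(t,x)|:\ h\in H,\ h_0\le t\} .
\]
Then $\omega\le C_0k$ for some $C_0\ge1$. We use small constants $\kappa$ and $\alpha$. They are fixed in this order, and before $k$. Generic constants $C,c'$ are independent of all three, and $c$ is the constant of Lemma \ref{lem:mv}. Define $g$, $C_1$ and $\varphi$ by
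\[
g=\frac{8C_0k}{\kappa},\qquad C_1k=\frac{3g}\alpha,\qquad\varphi(\Delta)=\frac{\kappa\Delta}{(1+\sqrt{\Delta/g})^2}.
\]
Then $0<\varphi'\le\kappa$, and
\begin{equation}\label{phi}
\varphi''(\Delta)=-\frac{3\kappa}{2g}\,(\Delta/g)^{-1/2}\big(1+\sqrt{\Delta/g}\big)^{-4}.
\end{equation}
Moreover, $\varphi(\Delta)\ge\kappa\Delta/4$ for $\Delta\le g$, and $\varphi(\Delta)\ge2C_0k$ for $\Delta\ge g$.

For a constant $B\ge C_1k$ and $x\le y$, consider the deficit
\[
\Delta(t,x,y)=B-V(t,y)+V(t,x)=B-\int_x^y(u(t,z)-e)\,dz .
\]
We shall propagate the property
\[
\textnormal{(A)}\qquad\Delta>0\ \text{ and }\ \max\{\omega(t,x),\omega(t,y)\}\le\varphi(\Delta(t,x,y))\quad\text{for all }x\le y .
\]
Wherever $\Delta\ge g$, the inequality holds with margin $C_0k$.

Suppose that (A) holds on $[0,t]$. A step of size at most one, backward in time and arbitrary in $x$ and $y$, multiplies $\Delta$ by at most $1+2\kappa$. Hence, for $0\le t'\le t$ and $x'\le y'$,
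\begin{equation}\label{chain}
\Delta(t',x',y')\le e^{2\kappa(1+d)}\Delta(t,x,y),\qquad d=\max\{t-t',|x-x'|,|y-y'|\}.
\end{equation}

\textbf{The improvement step:} We claim that there is $c_1>0$ with the following property. Let (A) hold on $[0,t]$, and suppose that $\Delta_0:=\Delta(t,x,y)=\zeta g$ with
\begin{equation}\label{wait}
\zeta\le1,\qquad t\ge\frac1{2\kappa}\log\frac1{\alpha\zeta}.
\end{equation}
Then
\begin{equation}\label{gain}
\max\{\omega(t,x),\omega(t,y)\}\le\varphi(\Delta_0)-c_1\zeta^{5/8}\Delta_0 .
\end{equation}

To prove this, define $T$ by $e^{-cT}=\alpha\zeta$, and put $\Gamma=(\alpha\zeta)^{-1/20}$. For small $\alpha$ we have $T\ge T_0+1$. Condition \eqref{wait} says that $t\ge cT/(2\kappa)$. Since $\Delta(t,x,x)=B\ge3g/\alpha$, \eqref{chain} shows that also $y-x\ge cT/(2\kappa)$. Let $\theta_1$ be the exponent in Lemma \ref{lem:obs} for $\cL=1$. We fix $\kappa$ so small that
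\[
2\kappa\le\min\{\theta_1,1\},\qquad8\sv\kappa\le\frac c{20},\qquad\frac c{2\kappa}\ge2\sv+3+\frac c{\theta_1}.
\]

Translating both endpoints by the same amount in \eqref{chain}, and using (A), we find
\[
|u_1(t',x')-e|\le\omega(t',x')\le Ce^{2\kappa\max\{t-t',|x-x'|\}}\Delta_0,
\]
and likewise with $y$ in place of $x$. For $t'\ge t-3T$ we have $ke^{-\theta_1t'}\le k\alpha\zeta\le\Delta_0$. Lemma \ref{lem:obs} now gives
\[
|W|+|W_x|\le C\Gamma\Delta_0
\]
at all times in $[t-3T,t]$ and all points within distance $4\sv T$ of $x$ or $y$. The error in each use of \eqref{mv} below is therefore at most a constant times
\begin{equation}\label{err}
\cE:=\Delta_0\,\zeta^{4/5}\big(\alpha^{19/20}+\alpha^{-1/5}g\big),
\end{equation}
because $T^3\Gamma^2\le C(\alpha\zeta)^{-1/5}$.

Let $\langle\cdot\rangle$ denote the average of a function of $(t-T,x-x',y-y')$ with respect to $K_T(x')K_T(y')\,dx'dy'$. On the support of this measure the two points remain ordered, and $0<\Delta\le C\Gamma\Delta_0$. By \eqref{mv}, $\langle\Delta\rangle=\Delta_0+\cO(\cE)$. Let $\Sigma^2$ be the variance of $\Delta$. Since the measure is a product, $\Sigma^2$ is the sum of the variances of $V(t-T,x-x')$ and $V(t-T,y-y')$.

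We bound $\omega(t,x)$ in two ways. The point $y$ is treated identically. First, apply \eqref{mv} with the same $T$ at $(t,x)$ and at $(t,x)-h$, and subtract. By (A), Taylor's formula and \eqref{phi},
\begin{equation}\label{jensen}
\omega(t,x)\le\langle\varphi(\Delta)\rangle+C\cE\le\varphi(\Delta_0)-c'\kappa g^{-1}\zeta^{-1/2}\Gamma^{-5/2}\Sigma^2+C\cE .
\end{equation}
Second, apply \eqref{mv} at $(t,x)-h$ with $T-h_0$ in place of $T$. With $\bar V=\int K_T(x')V(t-T,x-x')\,dx'$, this gives
\[
|V(t-h_0,x-h_1)-\bar V|\le\int K_{T-h_0}(x'-h_1)\,|V(t-T,x-x')-\bar V|\,dx'+C\cE .
\]
Use \eqref{ratio} and the Cauchy--Schwarz inequality. The remainder in \eqref{ratio} contributes $Ce^{-2cT}T^2\Gamma\Delta_0\le C\cE$. Hence
\begin{equation}\label{var}
\omega(t,x)\le C\Sigma+C\cE .
\end{equation}

Now choose $\alpha$, and then $k$, so small that $\cE$ in \eqref{err} is a sufficiently small multiple of $\kappa^3\alpha^{1/8}\zeta^{5/8}\Delta_0$. If $\omega(t,x)\le\varphi(\Delta_0)/2$, the bound \eqref{gain} is immediate. Otherwise $\omega(t,x)\ge\kappa\Delta_0/8$, and \eqref{var} gives $\Sigma\ge c'\kappa\Delta_0$. The negative term in \eqref{jensen} then has modulus at least $c'\kappa^3\alpha^{1/8}\zeta^{5/8}\Delta_0$, which dominates $C\cE$. This proves the claim.

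\textbf{Proof of (i):} Take $B=B_0+C_1k$. Then $\Delta\ge3g/\alpha$ at $t=0$, so (A) holds initially. As long as (A) holds, \eqref{chain} with $t'=0$ gives $\Delta\ge(g/\alpha)e^{-2\kappa t}$. This lower bound is uniform in $(x,y)$, and it implies \eqref{wait} wherever $\Delta\le g$. By \eqref{gain}, (A) holds at time $t$ with a margin that is uniform in $(x,y)$. Since $\Delta$ and $\omega$ are uniformly Lipschitz in time, (A) persists up to $t^*$. The inequality $\Delta>0$ is assertion (i).

\textbf{Proof of (ii):} We now work at the level $e'$. By the proof of (i), (A) holds for all times with $B=B_0+C_1k$. Suppose that it holds from some time on for some $B\in[C_1k,B_0+C_1k]$, and take that time as the origin.

Assertion (i) at the level $e$ gives $\Delta\ge(e'-e)(y-x)-B_0$. So $\Delta\le g$ forces $y-x\le d_0:=(g+B_0)/(e'-e)$. Comparing with $\Delta(t,x,x)=B$ through \eqref{chain}, we obtain everywhere
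\[
\Delta\ge\min\{g,\,C_1k\,e^{-2\kappa(1+d_0)}\}.
\]
After a finite waiting time, \eqref{wait} therefore holds wherever $\Delta\le g$, and (A) holds with a margin independent of $t,x,y$ and $B$. Since $\varphi'\le1$, we can lower $B$ by a fixed positive amount and retain (A) from that time on. After finitely many repetitions $B<C_1k$, which proves (ii).
\end{proof}

\begin{prop}\label{prop:far}
There are $C,\varepsilon_0>0$ such that, if $P_0\in C^\infty_b(\RR)$ and $\|P_0\|_{C^1_b}\le\varepsilon_0$, the solution $U^*+P$ of \eqref{sys} with $P(0)=P_0$ is global and
\[
\sup_{t\ge0}\|P(t)\|_{C^1_b}\le C\|P_0\|_{C^1_b},\qquad\limsup_{t\to\infty}\|P(t)\|_{C^1_b}\le C\,\mm(P_0).
\]
\end{prop}

\begin{proof}
Fix $\cL=\max\{1,4C_1C_2\}$, and put $\varepsilon=\|P_0\|_{C^1_b}$ and $k=4(C_\cL+C_2+1)\varepsilon$. As long as \eqref{apriori} holds, Lemma \ref{lem:mass}(i) with $e=\varepsilon$ and $B_0=0$, applied to $\pm u$, gives $|u_\cL|\le\varepsilon+C_1k/\cL$. Lemma \ref{lem:obs} with $e=0$ then gives $\|P(t)\|_{C^1_b}\le k/2$. Local existence and continuation \cite{LY85} yield the first claim.

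Let $k_\infty$ be the upper limit in the second claim. By conservation of $u$, the number $\mm(P(t))=\mm(P_0)$ does not depend on $t$. In particular, $\mm(P_0)\le k_\infty$. Take a small $k>k_\infty$, restart at a time after which \eqref{apriori} holds, and let $\mm(P_0)<e<e'\le k$. The hypothesis of Lemma \ref{lem:mass} holds for $\pm u$ with some $B_0$. By part (ii), eventually $|u_\cL|\le e'+C_1k/\cL$. Lemma \ref{lem:obs} gives $k_\infty\le C_2e'+k/4$. Let $e'\downarrow\mm(P_0)$ and $k\downarrow k_\infty$.
\end{proof}

\section{Nonlocalized stability of profiles}\label{sec:stab}

In this section $n=1$, and $\bU$ is a noncharacteristic, spectrally stable profile of Lax type with dissipative end states. If it has a subshock, we assume (L).

\subsection{The linearized problem}

Let $w=e^{\theta|x|}$. We fix $\theta>0$ smaller than $\theta_0$, $\mu_0$ and the decay rates of $\bU-U^\pm$, $\bU'$ and $\bU''$. We also require $\lambda_*(\mp\theta)<0$ at $U^\pm$, which is possible because $a^->0>a^+$. Put
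\[
b(W)=\frac1{u^+-u^-}\int_\RR\ell W\,dx,\qquad\text{so that }|b(W)|\le C|W|_w .
\]
We study the problem
\begin{equation}\label{lin}
W_t+\cA W_x=\bar BW+\beta(t)\bU'+f\ \text{ on }\dot\RR,\qquad[\bar AW]=\beta[\bU]+h .
\end{equation}
If there is a subshock, the jump condition determines the scalar $\beta$. If $\bU$ is smooth, we set $h=0$ and $\beta=-b(W)$. In both cases $|\beta|\le C(\|W\|_w+|h|)$.

\begin{lem}\label{lem:lin}
There are $C,\gamma,\delta>0$ such that, if $\cA$ is $\delta$-close, every $C^1$ solution of \eqref{lin} on $[0,T]$ with $\|W\|_w$ bounded satisfies
\[
\|W(t)\|_w+|\beta(t)|\le Ce^{-\gamma t}\|W(0)\|_w+C\sup_{s\le t}e^{-\gamma(t-s)}\big(\|f(s)\|_w+|h(s)|\big).
\]
\end{lem}

\begin{proof}
\textbf{Reduction to the weak norm:} Integrating the first component of \eqref{lin} gives
\[
\frac d{dt}b(W)=\beta+\cO(\delta\|W\|_w+\|f\|_w+|h|).
\]
Since $\bar A\bU''=\bar B\bU'$, the function $\hat W=W-b(W)\bU'$ solves the equation of Lemma \ref{lem:zero} with a forcing of norm $\cO(\delta\|W\|_w+\|f\|_w+|h|)$. In the smooth case $\hat W$ is continuous. In the other case
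\[
[\bar A\hat W]=\beta[\bU]+\cO(|W|_w+|h|),
\]
and (L) bounds $\hat W^{out}$ by $C(|\hat W^{in}|+|W|_w+|h|)$. Lemma \ref{lem:zero} yields
\begin{equation}\label{LY}
\|W(t)\|_w\le Ce^{-\gamma t}\|W(0)\|_w+C\sup_{s\le t}\big(|W(s)|_w+\|f(s)\|_w+|h(s)|\big).
\end{equation}

\textbf{Compactness:} Consider solutions $W_j$ that are bounded in $\|\cdot\|_w$, with $\delta_j\to0$, with $\|f_j\|_w+|h_j|\to0$ uniformly, and with $|W_j(t_j)|_w\ge c>0$. Choose intervals $I_j$ that nearly realize this weak norm, and points $x_j\in I_j$. By the equation, the functions $t\mapsto w(x_j)\int_{I_j}W_j\,dx$ are uniformly Lipschitz. They therefore stay away from zero on a time interval of fixed length adjacent to $t_j$. We translate $t_j$ to the origin and pass to a subsequence. There are two cases.

If $x_j$ is bounded, then $(W_j,\beta_j)$ has a weak-$*$ limit with $W\neq0$ and
\begin{equation}\label{frozen}
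W_t+(\bar AW)_x=\bar QW+\beta\,\partial_x\bU\quad\text{in the sense of distributions on the line.}
\end{equation}
Here $\partial_x\bU=\bU'+[\bU]\delta_0$, and $\beta=-b(W)$ in the smooth case. This is the weak form of the \emph{frozen problem}, that is, of \eqref{lin} with $\cA=\bar A$ and $f=h=0$.

If $x_j\to\pm\infty$, then $w(x_j)W_j(t,x_j+x)$ has a nonzero weak-$*$ limit with
\begin{equation}\label{limit}
W_t+A(U^\pm)W_x=Q(U^\pm)W,\qquad|W|\le Ce^{\mp\theta x}.
\end{equation}
No nonzero solution satisfies \eqref{limit} for all $t<0$. Indeed, $e^{\pm\theta x}W$ is bounded, and its evolution has the symbol $M(i\xi\mp\theta)$. By Lemma \ref{lem:symbol} and the choice of $\theta$, this evolution decays exponentially in $L^2$. Starting from time $t-\tau$ and using finite propagation speed, we bound any local $L^2$-norm at time $t$ by $C\sqrt\tau e^{-c\tau}$. Now let $\tau\to\infty$.

\textbf{The frozen problem:} Let $X$ be the complex Banach space of all $W$ such that $wW$ is bounded and uniformly continuous on each half-line and $[\bar AW]\in\operatorname{span}\{[\bU]\}$. By the method of characteristics and (L), the frozen problem defines a strongly continuous semigroup $S(t)$ on $X$. Data in the domain of its generator give $C^1$ solutions. We claim that $S(1)$ has spectral radius less than one.

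If not, there are $z$ with $|z|\ge1$ and unit vectors $W_j$ in the domain of the generator such that $S(1)W_j-zW_j\to0$. Then $\|S(m)W_j\|_w\to|z|^m\ge1$ for every integer $m\ge1$. For a large fixed $m$, \eqref{LY} shows that $|S(t_j)W_j|_w\ge c$ for some $t_j\le m$. Compactness gives a nonzero limit with $W(t+1)=zW(t)$. This relation extends $W$ to all negative times, where it remains bounded. So the case \eqref{limit} is excluded, and $W$ solves \eqref{frozen}.

For some $\lambda$ with $e^\lambda=z$, the Fourier coefficient $W_\lambda=\int_0^1e^{-\lambda t}W\,dt$ is nonzero. It belongs to $X$, and together with the corresponding coefficient $\beta_\lambda$ it solves
\[
\lambda W_\lambda+(\bar AW_\lambda)_x=\bar QW_\lambda+\beta_\lambda\,\partial_x\bU,\qquad\RE\lambda\ge0 .
\]
Put $\psi=b(W_\lambda)$. Integration of the first component gives $\beta_\lambda=\lambda\psi$. Hence $(W_\lambda-\psi\bU',\psi)$ solves \eqref{eig}. If there is a subshock, spectral stability makes this pair a multiple of $(-\bU',1)$, so $W_\lambda=0$. In the smooth case we also have $\beta_\lambda=-\psi$, so $\psi=0$. Then $W_\lambda$ is a multiple of $\bU'$ with $b(W_\lambda)=0$, while $b(\bU')=1$. Again $W_\lambda=0$. This contradiction proves the claim.

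It follows that every solution of \eqref{frozen} on $t<0$ with bounded $\|W\|_w$ and $\beta$ vanishes. Indeed, after mollification in time it is a $C^1$ solution with values in $X$, because $\bar A$ is invertible. Thus it satisfies $W(t)=S(\tau)W(t-\tau)$ for every $\tau>0$.

\textbf{Conclusion:} We first show that, for small $\delta$ and uniformly in $T$,
\begin{equation}\label{sup}
\sup_{[0,T]}\|W\|_w\le C\|W(0)\|_w+C\sup_{[0,T]}\big(\|f\|_w+|h|\big).
\end{equation}
Otherwise there are solutions with $\delta_j\to0$ and $\sup\|W_j\|_w=1$ whose initial data and forcings tend to zero. By \eqref{LY}, $|W_j(t_j)|_w\ge c$ for some $t_j$. Extend $W_j$ by zero to negative times. This adds to the equation a source that tends to zero in the sense of distributions. Compactness now gives a nonzero bounded solution of \eqref{frozen} or \eqref{limit} on $t<0$, and both have been excluded.

Finally, apply \eqref{sup} to $e^{\gamma t}W$. The additional forcing $\gamma e^{\gamma t}W$ is absorbed for small $\gamma$.
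\end{proof}

\subsection{The nonlinear problem}

We call $U_0\in C^\infty_b(\dot\RR)$ \emph{admissible} in the following situations. If $\bU$ is smooth, $U_0$ must be smooth on $\RR$. If $\bU$ has a subshock, $\bU+U_0$ must satisfy the compatibility conditions of all orders at $x=0$; this holds, for example, if $U_0$ vanishes near $0$. Admissible data that are small in $C^1_b$ give a unique local solution, which is smooth away from the subshock. It can be continued as long as the perturbation \eqref{pert} stays small in $C^1_b$ \cite{LY85}.

\begin{thm}\label{thm:stab}
Let \eqref{sys} have one conservation law. Let $\bU$ be a noncharacteristic, spectrally stable profile of Lax type with dissipative end states, either smooth or with a subshock satisfying \textnormal{(L)}. Then there are $C,\varepsilon_0>0$ such that the following holds.

For every admissible $U_0$ with $\|U_0\|_{C^1_b}\le\varepsilon_0$, the solution $\tU$ with data $\bU+U_0$ exists for all $t\ge0$ and develops no new discontinuity. There is a shift $\eta$ with $\eta(0)=0$, equal to the position of the subshock if there is one, such that the perturbation \eqref{pert} satisfies
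\begin{align}
\sup_{t\ge0}\big(\|U(t)\|_{C^1_b}+|\dot\eta(t)|\big)&\le C\|U_0\|_{C^1_b},\label{main1}\\
\limsup_{t\to\infty}\big(\|U(t)\|_{C^1_b}+|\dot\eta(t)|\big)&\le C\,\mm(U_0).\label{main2}
\end{align}
Conversely, $\|\tU(t)-\bU(\cdot-y)\|_\infty\ge\mm(U_0)$ for all $t\ge0$ and $y\in\RR$. In particular, the solution converges uniformly to the orbit of the profile if and only if $\mm(U_0)=0$.
\end{thm}

\begin{proof}
Put $\varepsilon=\|U_0\|_{C^1_b}$.

\textbf{The far fields:} Let $\chi$ be smooth, with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$, and put $\chi_\pm(x)=\chi(\pm x)$. Let $U^\pm+P^\pm$ be the solutions of \eqref{sys} on the whole line with $P^\pm(0)=\chi_\pm U_0$. Note that $\mm(\chi_\pm U_0)\le\mm(U_0)$. By Proposition \ref{prop:far}, the function $p(t)=\|P^+(t)\|_{C^1_b}+\|P^-(t)\|_{C^1_b}$ satisfies
\begin{equation}\label{p}
\sup_{t\ge0}p(t)\le C\varepsilon,\qquad\limsup_{t\to\infty}p(t)\le C\,\mm(U_0).
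\end{equation}
Decompose the perturbation as
\[
U=P+Z,\qquad P(t,x)=\sum_\pm\chi_\pm(x)\,P^\pm(t,x+\eta(t)).
\]
Then $Z(0)$ is supported in $[-2,2]$, and $\|Z(0)\|_w\le C\varepsilon$.

For large $\pm x$, the difference $\tU-U^\pm-P^\pm$ solves a linear hyperbolic system with bounded coefficients and data $\bU-U^\pm$. By finite propagation speed, $\|Z(t)\|_w$ is therefore bounded on compact intervals of existence. In the smooth case we define $\eta$ by
\[
\dot\eta=-b(Z),\qquad\eta(0)=0 .
\]
The right-hand side is smooth in $(t,\eta)$ and Lipschitz in $\eta$, so $\eta$ exists as long as $\tU$ does.

\textbf{The equation for the remainder:} Fix a small $\delta$, let $\varepsilon\ll\delta$, and suppose that $\|U\|_{C^1_b}+|\dot\eta|\le\delta$ on $[0,T]$. Then $\cA=A(\bU+U)-\dot\eta I$ is $C\delta$-close. With
\[
\mathcal G(Z)=q(\bU+P+Z)-A(\bU+P+Z)(\bU'+P_x),
\]
we have
\[
Z_t+\cA Z_x=\dot\eta\,\bU'+\big(\mathcal G(Z)-\mathcal G(0)\big)+\cR,\qquad\cR=\mathcal G(0)+\dot\eta P_x-P_t .
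\]
By the symmetry of $d^2F$, we have $\mathcal G(Z)-\mathcal G(0)=\bar BZ+\cO(\delta|Z|)$. For $|x|\le2$, clearly $\cR=\cO(p)$. For $\pm x\ge2$, the equations for $\bU$ and $P^\pm$ give
\begin{align*}
\cR={}&\big(q(\bU+P)-q(\bU)\big)-\big(q(U^\pm+P)-q(U^\pm)\big)\\
&-\big(A(\bU+P)-\bar A\big)\bU'-\big(A(\bU+P)-A(U^\pm+P)\big)P_x .
\end{align*}
This is $\cO\big(p\,(|\bU-U^\pm|+|\bU'|)\big)$. Hence $\|\cR\|_w\le Cp$.

At a subshock $P$ vanishes, and the Rankine--Hugoniot condition $\dot\eta[\bU+Z]=[F(\bU+Z)]$ becomes $[\bar AZ]=\dot\eta[\bU]+\cO(\delta\|Z\|_w)$. In both cases, then, $Z$ solves \eqref{lin} with $\beta=\dot\eta$ and
\[
\|f\|_w+|h|\le C\delta\|Z\|_w+Cp .
\]

\textbf{Closing the estimates:} Apply Lemma \ref{lem:lin} and absorb the term containing $\delta$. We obtain
\[
\|U(t)\|_\infty+|\dot\eta(t)|\le Ce^{-\gamma t}\varepsilon+C\sup_{s\le t}e^{-\gamma(t-s)}p(s).
\]
By \eqref{p} and \eqref{damp}, it follows that $\|U\|_{C^1_b}+|\dot\eta|\le C\varepsilon$ on $[0,T]$, with $C$ independent of $T$. For $C\varepsilon<\delta$, continuation gives global existence and \eqref{main1}. The same estimates and the second part of \eqref{p} give \eqref{main2}.

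Finally, conservation gives $\int_x^{x+\cL}\ell(\tU(t)-\tU(0))\,dz=\cO(t)$, uniformly in $x$ and $\cL$, and $\bU(\cdot-y)-\bU$ is integrable. So $\mm(\tU(t)-\bU(\cdot-y))=\mm(U_0)$, which proves the lower bound.
\end{proof}

\begin{rem}
The condition $\mm(U_0)=0$ holds if $\ell U_0$ tends to zero at infinity at any rate. It also holds if $\ell U_0$ is periodic or almost periodic with mean zero on each half-line. The other components of $U_0$ need only be small. The threshold $\varepsilon_0$ does not depend on any period or decay rate.
\end{rem}

\begin{cor}
Consider the Saint-Venant equations
\[
h_t+q_x=0,\qquad q_t+\Big(\frac{q^2}h+\frac{h^2}{2\mathsf F^2}\Big)_x=h-\frac{|q|q}{h^2}
\]
with Froude number $0<\mathsf F<2$. In its rest frame, the hydraulic shock connecting depths $H_L>H_R>0$ satisfies the conclusions of Theorem \ref{thm:stab}, provided that $H_R/H_L\neq2\mathsf F^2/(1+2\mathsf F+\sqrt{1+4\mathsf F})$.
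\end{cor}

\begin{proof}
By \cite{YZ20}, these profiles exist, are noncharacteristic and of Lax type, and have at most one subshock. That subshock is a Lax shock of isentropic gas dynamics and satisfies (L). The end states are dissipative, because $\mathsf F<2$ is the strict subcharacteristic condition. The root of the Evans or Evans--Lopatinski function at $\lambda=0$ is simple by \cite{YZ20}. By \cite{SYZ}, \eqref{eig} has no nontrivial decaying solution for $\RE\lambda\ge0$, $\lambda\neq0$.
\end{proof}

\section{Nonlocalized instability of profiles}\label{sec:inst}

The restriction to one conservation law cannot be dropped. Consider the Jin--Xin \cite{JX95} system
\begin{equation}\label{JX}
\begin{aligned}
u_t+v_x&=0,&\qquad v_t+\sfc^2u_x&=\tfrac12u^2-v,\\
E_t+w_x&=0,&\qquad w_t+\sfc^2E_x&=\tfrac13u^3-w,
\end{aligned}
\end{equation}
with $U=(u,E,v,w)$ and $n=2$. Its equilibrium system is
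\[
u_t+(\tfrac12u^2)_x=0,\qquad E_t+(\tfrac13u^3)_x=0 .
\]
This system has the speeds $u$ and $0$, and the strictly convex entropy $\exp(\frac12u^2-E)$. The quantity $E-\frac12u^2$ plays the role of heat. It is constant in time for smooth solutions, and it increases whenever a shock passes.

\begin{thm}\label{thm:inst}
Let $1=u^+<u^-<\sfc$ and $s=(u^-+u^+)/2$. Then \eqref{JX} has a smooth traveling wave $\bU(x-st)$ whose first component connects $u^-$ to $u^+$. In its rest frame it is a noncharacteristic, spectrally stable profile with dissipative end states. The connection is transversal, and the end states form a Lax shock of the equilibrium system with nonzero Liu--Majda determinant.

Nevertheless, for all $K\in\mathbb N$ and $\varepsilon,M>0$ there is $U_0\in C^\infty_c(\RR)$ with $\|U_0\|_{C^K_b}\le\varepsilon$ such that the solution $\tU$ with data $\bU+U_0$ is global and
\[
\sup_{t\ge0}\|\tU(t)\|_\infty>M .
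\]
\end{thm}

\begin{proof}
\textbf{The profile:} Take $E^+=0$. The functions $\bar v-s\bar u$ and $\bar w-s\bar E$ are constant, and
\[
(\sfc^2-s^2)\bar u'=\tfrac12(\bar u-u^-)(\bar u-1),\qquad(\sfc^2-s^2)\bar E'=\tfrac13(\bar u^3-1)-s\bar E .
\]
The first equation has a decreasing front. Given this front, the second has a unique bounded solution, which converges exponentially at both ends. The rest point at $+\infty$ is a sink, so the connection is transversal. The characteristic speeds $\pm\sfc-s$ do not vanish.

At an equilibrium the symbol is block-triangular. In the original frame its eigenvalues solve $\lambda^2+\lambda+ia\xi+\sfc^2\xi^2=0$ with $a\in\{u^\pm,0\}$. Since $|a|<\sfc$, the end states are dissipative. As $u^->s>u^+>0$, they form a Lax shock. Its only outgoing eigenvector is $(0,1)$, which is independent of the jump in $(u,E)$. So the Liu--Majda determinant is nonzero.

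\textbf{Spectral stability:} Let $(u,E,v,w)$ be an exponentially decaying solution of \eqref{eig} with $\RE\lambda\ge0$. Put $p_\pm=u\pm v/\sfc$ and $\alpha_\pm=\frac12(1\mp\bar u/\sfc)>0$. Then
\[
\lambda p_\pm+(\pm\sfc-s)p_\pm'=-\alpha_\pm p_\pm+\alpha_\mp p_\mp .
\]
Suppose that $(p_+,p_-)\neq0$. Multiply by $\overline{p_\pm}/|p_\pm|$, take real parts, integrate and add. This gives $\RE\lambda=0$, and shows that $p_+$ and $p_-$ have the same argument $\phi$ wherever both are nonzero. By the equations, there is an interval on which both are nonzero. There the imaginary parts give $\operatorname{Im}\lambda+(\pm\sfc-s)\phi'=0$ for both signs, so $\lambda=0$. Then $v=su$, and $u$ solves the linearized profile equation. So $(u,v)$ is a multiple of $(\bar u',\bar v')$.

After subtracting a multiple of $\bU'$ if $\lambda=0$, we may therefore assume that $(u,v)=0$. Then $(E,w)$ solves a homogeneous equation with constant coefficients and decays at both ends. Hence it vanishes.

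\textbf{Repeated heating:} Let $\epsilon>0$ be small and $l_j=4^j$. Consider the entropy solution of Burgers' equation with data $1+\phi$, where
\[
\phi(x)=\sum_{j=1}^m\epsilon\,\frac{x+2l_j}{l_j}\,\mathbf 1_{(-2l_j,-l_j)}(x),\qquad0\le\phi\le\epsilon .
\]
On its own, the $j$-th pulse occupies $t-2l_j<x<X_j(t)$. It ends in a shock whose position and strength are
\[
X_j(t)=t-2l_j+\sqrt{l_j(l_j+\epsilon t)},\qquad\sigma_j(t)=\epsilon\,(1+\epsilon t/l_j)^{-1/2}.
\]
This shock reaches the tail of the pulse ahead of it only when $t\ge l_j/\epsilon$, and hence only in $x>1$. All speeds are positive, so in $x\le1$ the solution is the superposition of the pulses. The $j$-th shock crosses $[0,1]$ before time $2l_j$, with $\sigma_j\ge\epsilon/2$ and $1\le\dot X_j\le2$. At the times $0$ and $T=2l_m+1$, we have $u=1$ on $(0,1)$.

Let $\psi\in C^\infty_c(0,1)$ be nonnegative with integral one. The energy balance for Burgers' equation reads
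\[
(\tfrac12u^2)_t+(\tfrac13u^3)_x=-\sum_j\tfrac1{12}\sigma_j^3\,\delta_{x=X_j(t)}\qquad\text{in }x<1 .
\]
Testing with $\psi$ gives
\begin{equation}\label{heat}
\int_0^T\!\!\int\psi'\,\tfrac13u^3\,dx\,dt=\sum_{j=1}^m\int_0^T\tfrac1{12}\sigma_j^3\,\psi(X_j)\,dt\ge\frac{m\epsilon^3}{192}.
\end{equation}
Choose $m$ so that the right-hand side exceeds $M$. By $L^1$-contraction, the left-hand side of \eqref{heat} still exceeds $M$ after $\phi$ is replaced by a close mollification. From now on $\phi\in C^\infty_c$ is this mollification, and $u$ is the corresponding entropy solution.

\textbf{The relaxation system:} Solve \eqref{JX} with the data
\[
u=1+\phi(\nu x),\qquad E=0,\qquad v=\tfrac12u^2,\qquad w=\tfrac13u^3 .
\]
For small $\nu>0$, these differ from $U^+$ by a function $U_0^\nu\in C^\infty_c$ with $\|U_0^\nu\|_{C^K_b}\le C\epsilon$. We take $\epsilon$ so small that $C\epsilon\le\varepsilon$ and $1+\epsilon<\sfc$. Denote the solution, as a function of $(\nu t,\nu x)$, by $(u^\nu,E^\nu,v^\nu,w^\nu)$.

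The pair $(u^\nu,v^\nu)$ solves the scalar Jin--Xin system with relaxation time $\nu$ and equilibrium data, under the subcharacteristic condition. By Natalini's theorem \cite{N96}, $1\le u^\nu\le1+\epsilon$, and $u^\nu\to u$ in $L^1_{loc}$ as $\nu\to0$. The function $I(t)=\int\psi E^\nu\,dx$ satisfies $I(0)=0$, $I'(0)=\cO(1)$ and
\[
\nu I''+I'=\int\psi'\,\tfrac13(u^\nu)^3\,dx+\nu\sfc^2\int\psi''E^\nu\,dx .
\]
Suppose that $|E^\nu|\le M$ on $[0,T]\times[0,1]$ along a sequence $\nu\to0$. Then the right-hand side is bounded, and so is $I'$. Integrating in time, we find that $I(T)$ converges to the left-hand side of \eqref{heat}. This contradicts $|I(T)|\le M$. So we can fix a small $\nu$ for which $|E^\nu|>M$ at some point.

Finally, put $U_0=U_0^\nu(\cdot-d)$. In the variables $u\pm v/\sfc$, the data $\bU+U_0$ lie between two equilibria with $0<u<\sfc$, provided that $\epsilon$ is small. The comparison principle of \cite{N96} then gives global existence for $(u,v)$, and the equations for $(E,w)$ are linear. As $d\to\infty$, the translated data $(\bU+U_0)(\cdot+d)$ converge locally uniformly to $U^++U_0^\nu$. By finite propagation speed and continuous dependence, the solutions converge locally uniformly as well. For large $d$, the component $E$ therefore exceeds $M$ in modulus at some point.
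\end{proof}

\begin{rem}\label{rem:n}
Examples for every $n>2$ are obtained by appending decoupled linear Jin--Xin blocks with distinct equilibrium speeds in $(-\sfc,0)$. The perturbations above are large in $L^1$, so they do not conflict with the localized theory.
\end{rem}

\begin{rem}
Theorem \ref{thm:inst} uses a linearly degenerate field of the equilibrium system. We make no claim for two genuinely nonlinear equilibrium fields, where the inviscid theory of Glimm and Lax \cite{GL70} suggests stability. The example is modeled on shock heating in gas dynamics, but we have not proved instability for relaxation models of the full Euler equations.
\end{rem}

\end{document}
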